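\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\Con}{\mathrm{C}}
\newcommand{\Sob}{\mathrm{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\title[Lions' Maximal Regularity Problem in $\Leb^p$]
{Lions' Maximal Regularity Problem in $\Leb^p$:\\
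Critical Exponents for Linear and Quasilinear Divergence-Form Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study maximal regularity in $\Leb^p(\Omega)$, $1<p<\infty$, for
divergence-form parabolic equations whose real coefficients are only
measurable in space. On a bounded Lipschitz domain in dimension $d\ge2$,
$\beta$-H\"older continuity in time implies maximal regularity if and only
if $\beta>\frac12$ and $\beta\ge1-\frac1p$. Thus for $p>2$ the critical
exponent exceeds $\frac12$, and the endpoint is admissible. We then treat
the quasilinear equation $\partial_tu-\Div(A(t,x,u)\nabla u)=f$, which
motivates Lions' problem for differential operators. If $A$ has the same
time regularity and is Lipschitz in $u$, then $f\in\Leb^p$ implies
$\partial_tu\in\Leb^p$ for every bounded solution. Without boundedness, the
implication holds for all such equations if and only if $p\ge1+\frac d2$.
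The proofs rest on a weighted estimate for products of gradients belonging
to different elliptic operators and on a parabolic obstacle problem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Lions' maximal-regularity problem}

Let $\Omega\subset\R^d$ be open and nonempty, and put
$Q=(0,1)\times\Omega$ and $V=\Sob_0^1(\Omega)$. We call a measurable real
matrix field $A$ \emph{elliptic} if $A\xi\cdot\xi\ge\lambda\abs\xi^2$ and
$\abs A\le\Lambda$ for some $0<\lambda\le\Lambda<\infty$. Symmetry is not
assumed. For $f\in\Leb^2(0,1;V')$, the problem
\begin{equation}\label{eq:linear}
  \partial_tu-\Div\bigl(A(t,x)\nabla u\bigr)=f\quad\text{in }Q,
  \qquad u(0)=0,
\end{equation}
has a unique variational solution $u\in\Leb^2(0,1;V)\cap\Sob^1(0,1;V')$;
see \cite{Lions}. Given $1<p,q<\infty$, we say that $A$ has \emph{maximal
$\Leb^q(\Leb^p)$-regularity} if there is a constant $C$ with
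\[
  \norm{\partial_tu}_{\Leb^q(0,1;\Leb^p(\Omega))}
  \le C\norm f_{\Leb^q(0,1;\Leb^p(\Omega))}
\]
for all $f\in\Leb^2(Q)\cap\Leb^q(0,1;\Leb^p(\Omega))$. By the equation,
$\Div(A\nabla u)$ then obeys a bound of the same kind.

Lions' problem is the case $p=q=2$. For
$A\in\Con^{0,\beta}([0,1];\Leb^\infty(\Omega))$ its answer is now known.
Ouhabaz and Spina \cite{OS} proved maximal $\Leb^2(\Leb^2)$-regularity for
$\beta>1/2$. After counterexamples for abstract forms \cite{Fackler17} and
for discontinuous complex coefficients \cite{BMV}, Niebel \cite{Niebel}
showed that it can fail for a real scalar coefficient with $\beta=1/2$. This
confirmed a conjecture of Auscher and Egert \cite{AE}. The interest in the
problem comes largely from nonlinear equations, and they raise two further
questions.

\subsection*{The \texorpdfstring{$\Leb^p$}{Lp} question}

Nonlinear problems usually require a large spatial exponent $p$. If $A$ does
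not depend on time, all exponents are available by Lamberton's theorem
\cite{Lamberton}. For time-dependent coefficients, Hieber and Monniaux
\cite{HM} assume $\Con^1$ regularity in space. Fackler
\cite{Fackler15,Fackler18} relaxed this to $\mathrm{VMO}$, with more than
half a derivative in time, and Bechtel \cite{Bechtel} trades H\"older
regularity in space against regularity in time. Fackler points out in
\cite{Fackler18} that, unlike in $\Leb^2$, the known results all need some
spatial regularity. Our first theorem removes it and identifies the exact
price.

\begin{theorem}[The critical H\"older exponent]\label{thm:linear}
  Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $d\ge2$, and let
  $1<p,q<\infty$ and $0<\beta\le1$. Every elliptic
  $A\in\Con^{0,\beta}([0,1];\Leb^\infty(\Omega))$ has maximal
  $\Leb^q(\Leb^p)$-regularity if and only if
  \begin{equation}\label{eq:condition}
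    \beta>\frac12\qquad\text{and}\qquad\beta\ge1-\frac1p.
  \end{equation}
  If \eqref{eq:condition} fails, there are a symmetric coefficient of this
  class and $f\in\Con_c(Q)$ such that
  $\partial_tu\notin\Leb^q(0,1;\Leb^p(\Omega))$.

  Except possibly for the sufficiency of $\beta=1-1/p$, these assertions
  hold on every nonempty open set, and also for $V=\Sob^1(\Omega)$.
\end{theorem}

The critical exponent is therefore
\[
  \beta_p=\max\Bigl\{\frac12,\,1-\frac1p\Bigr\}.
\]
In contrast with Niebel's theorem, it is admissible when $p>2$. On an
interval the condition is $\beta>1/2$ for all $p$; see
Remark~\ref{rem:interval}.

\subsection*{The quasilinear question}

Arendt, Dier, and Fackler \cite[Section~12]{ADF} motivate Lions' problem for
differential operators by equations of the type
\begin{equation}\label{eq:quasi}
  \partial_tu-\Div\bigl(A(t,x,u)\nabla u\bigr)=f\quad\text{in }Q,
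  \qquad u(0)=0.
\end{equation}
Schauder's theorem provides a variational solution, and a positive answer
for measurable coefficients would have made it a strong one. The
counterexamples close this route, but they do not decide whether the
conclusion is true. Maximal regularity has been applied to such equations in
spaces of distributions \cite{HDR,DER}, and in $\Leb^p$ under a spatial
regularity hypothesis \cite{Fackler18}. Theorem~\ref{thm:linear} does not
decide the matter either, because $\partial_tu\in\Leb^p(Q)$ gives H\"older
continuity of order $1-1/p$ with values in $\Leb^p$ only.

We assume that $A$ is elliptic, measurable in $x$, and satisfies
\begin{equation}\label{eq:lipschitz}
  \abs{A(t,x,z)-A(s,x,z')}\le M\bigl(\abs{t-s}^\beta+\abs{z-z'}\bigr).
\end{equation}
The variational solution is then unique; see Lemma~\ref{lem:comparison}.

\begin{theorem}[Quasilinear maximal regularity]\label{thm:quasi}
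  Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $d\ge1$, and let
  $1<p<\infty$ and $\beta\le1$ satisfy \eqref{eq:condition}.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item Let $A$ be as above, let $f\in\Leb^p(Q)\cap\Leb^2(0,1;V')$, and
      let $u$ be the variational solution of \eqref{eq:quasi}. If $u$ is
      bounded, or if $p\ge1+d/2$, then
      \[
        \norm{\partial_tu}_{\Leb^p(Q)}
        +\norm{\Div(A(t,x,u)\nabla u)}_{\Leb^p(Q)}
        \le C\bigl(1+\norm f_{\Leb^p(Q)}\bigr).
      \]
      The constant depends only on $\Omega,p,\beta,\lambda,\Lambda,M$ and an
      upper bound for
      $\min\{\norm u_{\Leb^\infty(Q)},\norm f_{\Leb^{1+d/2}(Q)}\}$.
    \item If $p<1+d/2$, there are a continuous symmetric elliptic
      coefficient $A(x,z)$ satisfying \eqref{eq:lipschitz} and a forcing
      term $f\in\Leb^p(Q)\cap\Leb^2(0,1;V')$ such that
      $\partial_tu\notin\Leb^p(Q)$.
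  \end{enumerate}
\end{theorem}

Taking $p=2$ gives the quasilinear counterpart of Lions' problem.

\begin{corollary}[Square-integrable forcing]
  Let $\Omega$ be as in Theorem~\ref{thm:quasi} and $1/2<\beta\le1$. The
  implication $f\in\Leb^2(Q)\Rightarrow\partial_tu\in\Leb^2(Q)$ holds for
  all equations \eqref{eq:quasi} satisfying \eqref{eq:lipschitz} if and only
  if $d\le2$. For bounded solutions it holds in every dimension.
\end{corollary}

\subsection*{Mechanism}

The exponents can be predicted as follows. A change of the coefficient by
$\delta$ on the parabolic scale $(\ell^2,\ell)$ contributes about
$\delta\ell^{-2}\osc_\ell u$ to $\partial_tu$. With measurable coefficients,
solutions are only slightly better than $\Sob^1\cap\Leb^\infty$. For $p\ge2$
their oscillation at scale $\ell$ therefore has size about $\ell^{2/p}$ in
$\Leb^p$. Taking $\delta=\ell^{2\beta}$ leads to the threshold $1-1/p$.

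To make this rigorous we must bound $\int\abs{\nabla w}\abs{\nabla\phi}$,
where $w$ and $\phi$ lie in the domains of two unrelated elliptic operators
on $\Leb^p$ and $\Leb^{p'}$. H\"older's inequality does not suffice, since
$\nabla w$ need not belong to $\Leb^p$. We use instead the weight
$\max\{\abs w,\abs\phi^{p'-1}\}^{p-2}$. It is borrowed from the
Nazarov--Treil Bellman function, as used for bilinear embeddings by
Carbonaro and Dragi\v{c}evi\'c \cite{CD}. The resulting estimate feeds into
the freezing scheme of Acquistapace and Terreni \cite{AT}; see also
\cite{HM,PS,OS}.

For \eqref{eq:quasi} we have $\delta\approx\ell^2\abs{\partial_tu}$, so the
contribution is $\abs{\partial_tu}\osc_\ell u$. It can be absorbed on scales
where $u$ has small oscillation, but $u$ need not be continuous. For each
level $\kappa$ we therefore change $u$ on a small set so that its forcing
becomes bounded by $\kappa$. The new solution is uniformly H\"older
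continuous at scale $\kappa^{-1/2}$, and integrating over $\kappa$ recovers
the $\Leb^p$ norm. The modification solves an obstacle problem. The use of
such a problem in place of the Calder\'on--Zygmund decomposition is taken
from the work of Ouyang, Spector, and Stockdale on Riesz transforms
\cite{OSS}.

In the counterexamples we prescribe the solution and its flux, and then solve
for the coefficient, in the spirit of Mooney's construction described in
\cite{BMV}. To reach $1-1/p$, we concentrate parabolic oscillations like
those of \cite{Niebel} at the singularity of Meyers' example \cite{Meyers}.

\subsection*{Notation}
We write $p'=p/(p-1)$ and $D_\tau v(t)=v(t)-v(t-\tau)$. The norm
$\norm\cdot_p$ is taken over $\Omega$ or over $Q$, according to the argument.
Solutions and forcing terms are extended by zero to negative times. The
constants implicit in $\lesssim$ depend on $d$, the exponents, and
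$\lambda,\Lambda,M$. They are independent of $\Omega$ unless stated
otherwise.

\subsection*{Declaration of AI Use}
This manuscript, including its proofs, was produced by an AI system.

\section{Weighted gradient estimates}

Here $\Omega$ is any open set and $V$ is $\Sob_0^1(\Omega)$ or
$\Sob^1(\Omega)$. Let $A_0,A_1,A_2$ be elliptic and independent of time, and
let $L_i$ be the realisation of $-\Div A_i\nabla$ in $\Leb^2(\Omega)$. For
any such operator $L$, the semigroup $e^{-\tau L}$ is contractive on
$\Leb^p$ for $1\le p\le\infty$, and
\begin{equation}\label{eq:analytic}
  \norm{(\tau L)^je^{-\tau L}}_{p\to p}\lesssim1,
  \qquad \tau>0,\quad j=1,2,\quad 1<p<\infty;
\end{equation}
see \cite[Chapters~3 and~4]{Ouhabaz}. The adjoint is of the same type.

If $\phi\in D(L)$ and $\phi,L\phi\in\Leb^p$, we can truncate $(1+L)\phi$ and
apply $(1+L)^{-1}$. This approximates $\phi$ by bounded functions, both in
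$V$ and in the norm $\norm\phi_p+\norm{L\phi}_p$. In the proofs of this
section we may thus assume that elements of operator domains are bounded.

\begin{lemma}[Weighted energy inequality]\label{lem:weighted}
  Let $r\ge2$, $\eps>0$, and $\phi\in D(L_0)\cap\Leb^\infty$. Put
  \[
    k=(\abs\phi+\eps)^{r'-1},\qquad E=\int k^{r-2}\abs{\nabla k}^2.
  \]
  Then
  \begin{equation}\label{eq:E}
    \abs{\nabla\phi}=(r-1)k^{r-2}\abs{\nabla k},
    \qquad E\lesssim\norm{L_0\phi}_{r'}\norm\phi_{r'}^{r'-1}.
  \end{equation}
  Suppose that $w\in V\cap\Leb^\infty$ solves $-\Div(A_1\nabla w+F)=h$ in
  $V'$, where $F,h\in\Leb^2$. With $m=\max\{\abs w,k\}$, we have
  \begin{equation}\label{eq:weighted}
    \int m^{r-2}\abs{\nabla w}^2
    \lesssim\int\abs h\abs w\,m^{r-2}+\int m^{r-2}\abs F^2+E.
  \end{equation}
\end{lemma}

\begin{proof}
  The identity in \eqref{eq:E} follows from $k^{r-1}=\abs\phi+\eps$. The
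  function $\sgn(\phi)(k-\eps^{r'-1})$ belongs to $V$ and has modulus at most
  $\abs\phi^{r'-1}$. Its gradient is a positive multiple of $\nabla\phi$ of
  length $\abs{\nabla k}$. Pairing it with $L_0\phi$ gives
  $\lambda(r-1)E\le\int\abs{L_0\phi}\abs\phi^{r'-1}$, and \eqref{eq:E}
  follows.

  The function $m$ is bounded above and away from zero, and
  $\nabla m\in\Leb^2$. Hence $wm^{r-2}\in V$, with
  \[
    \nabla(wm^{r-2})=
    \begin{cases}
      (r-1)m^{r-2}\nabla w&\text{on }\{\abs w\ge k\},\\
      k^{r-2}\bigl(\nabla w+(r-2)\frac wk\nabla k\bigr)
        &\text{on }\{\abs w<k\}.
    \end{cases}
  \]
  Put $X=\int m^{r-2}\abs{\nabla w}^2$ and $Y=\int m^{r-2}\abs F^2$. Testing
  the equation with $wm^{r-2}$ yields
  \[
    X\lesssim\int\abs h\abs w\,m^{r-2}+(XE)^{1/2}+(XY)^{1/2}+(YE)^{1/2},
  \]
  and Young's inequality gives \eqref{eq:weighted}.
\end{proof}

\begin{proposition}[Products of gradients]\label{prop:bilinear}
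  Let $1<p<\infty$, $0<\tau\le1$, $y\in D(L_1)$, and $\phi\in D(L_0)$. Then
  \begin{equation}\label{eq:bilinear}
    \int\abs{\nabla y}\abs{\nabla\phi}
    \lesssim\tau^{-\beta_p}\bigl(\norm y_p+\norm{L_1y}_p\bigr)
    \bigl(\norm\phi_{p'}+\tau\norm{L_0\phi}_{p'}\bigr).
  \end{equation}
  If $p\ge2$ and $\Omega$ is bounded, then also
  \begin{equation}\label{eq:small-exponent}
    \norm{\nabla\phi}_{p'}
    \lesssim\tau^{-1/2}\bigl(\norm\phi_{p'}+\tau\norm{L_0\phi}_{p'}\bigr).
  \end{equation}
\end{proposition}

\begin{proof}
  Let $w\in D(L_1)$ be bounded and $r\ge2$. In the notation of the preceding
  proof, $\int\abs{\nabla w}\abs{\nabla\phi}\lesssim X+E$. We apply
  Lemma~\ref{lem:weighted} with $F=0$, let $\eps\to0$ by dominated
  convergence, and use H\"older's inequality. This gives
  \begin{equation}\label{eq:additive}
    \int\abs{\nabla w}\abs{\nabla\phi}
    \lesssim\norm{L_1w}_r\norm w_r
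      \bigl(\norm w_r^{r-2}+\norm\phi_{r'}^{2-r'}\bigr)
    +\norm{L_0\phi}_{r'}\norm\phi_{r'}^{r'-1}.
  \end{equation}
  Normalise both brackets in \eqref{eq:bilinear} to one, and call the
  left-hand side $I$. If $p\ge2$, we apply \eqref{eq:additive} with $r=p$ to
  the pair $(cy,\phi)$, where $c>0$. Then
  $cI\lesssim c^p+c^2+\tau^{-1}$, and we take $c=\tau^{-1/p}$. If $p<2$, we
  exchange the operators and apply \eqref{eq:additive} with $r=p'$ to
  $(c\phi,y)$. Then $cI\lesssim\tau^{-1}(c^r+c^2)+1$, and we take
  $c=\tau^{1/2}$.

  Finally, \eqref{eq:E} with $r=p$ gives
  $\norm{\nabla\phi}_{p'}^2\lesssim\norm k_p^{p-2}E$. Letting $\eps\to0$, we
  get $\norm{\nabla\phi}_{p'}^2\lesssim\norm\phi_{p'}\norm{L_0\phi}_{p'}$,
  which implies \eqref{eq:small-exponent}.
\end{proof}

The next estimate is designed for coefficients that depend on the solution.
Its essential feature is the small factor $\omega^\nu$.

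\begin{proposition}[Solution-dependent perturbations]\label{prop:nonlinear}
  Let $\Omega$ be bounded, $V=\Sob_0^1(\Omega)$, $r>2$, and
  $\nu=\frac14\min\{1,r-2\}$. There is $\omega_0\in(0,1]$, depending only on
  $d,r,\lambda,\Lambda,M$, with the following property. For $i=1,2$ let
  $v_i\in D(L_i)\cap\Leb^\infty$ with $h_i=L_iv_i\in\Leb^r$, and put
  $w=v_1-v_2$. Suppose that $\delta,\rho>0$, $0<\omega\le\omega_0$, and
  \[
    \abs{A_1-A_2}\le M(\delta+\abs w),\qquad
    \abs{v_2(x)-v_2(y)}\le\omega\quad\text{for }\abs{x-y}\le\rho.
  \]
  Then, for all $\phi\in D(L_0)$,
  \[
    \int\abs{(A_1-A_2)\nabla v_2}\abs{\nabla\phi}
    \lesssim\omega^\nu N\bigl(\norm\phi_{r'}+\rho^2\norm{L_0\phi}_{r'}\bigr),
  \]
  where
  \[
    N=(1+\delta+\norm w_\infty)\bigl(\norm{h_1}_r+\norm{h_2}_r\bigr)
    +\rho^{-2}\norm w_r+\delta\rho^{-2/r'}\norm{\nabla v_2}_2^{2/r}.
  \]
\end{proposition}

\begin{proof}
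  We begin with a classical consequence of small oscillation; compare
  \cite{LSU}. Choose smooth functions $\zeta_j$ with supports of diameter at
  most $\rho$ such that $\sum\zeta_j^2=1$ and
  $\sum\abs{\nabla\zeta_j}^2\lesssim\rho^{-2}$. Let $c_j$ be a value of $v_2$
  on the support of $\zeta_j$, and let $\psi\in V\cap\Leb^\infty$. Testing
  $L_2v_2=h_2$ with $(v_2-c_j)\zeta_j^2\psi^2$, using Young's inequality, and
  summing over $j$, we obtain
  \begin{equation}\label{eq:hardy}
    \int\psi^2\abs{\nabla v_2}^2
    \lesssim\omega\int\abs{h_2}\psi^2
    +\omega^2\int\bigl(\abs{\nabla\psi}^2+\rho^{-2}\psi^2\bigr).
  \end{equation}

  We may assume $N>0$ and
  $\norm\phi_{r'}+\rho^2\norm{L_0\phi}_{r'}=(\rho^2N)^{r-1}$. Put
  \[
    Z=N(\rho^2N)^{r-1},\qquad\delta_1=\omega^{1/2}\delta,\qquad
    F=(A_1-A_2)\nabla v_2.
  \]
  Then $-\Div(A_1\nabla w+F)=h_1-h_2$. Define $k,m,E,X,Y$ as in
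  Lemma~\ref{lem:weighted} and its proof, with $\eps$ so small that
  $\eps^{r'-1}\le\delta_1$ and $\norm k_r\le2\rho^2N$. We have
  $\norm m_r\le3\rho^2N$, and the lemma gives
  \begin{equation}\label{eq:XE}
    E\lesssim Z,\qquad X\lesssim Z+Y.
  \end{equation}

  To estimate $Y$, consider
  \[
    \psi=(\delta+\abs w)\bigl(m^{(r-2)/2}-\delta_1^{(r-2)/2}\bigr)_+.
  \]
  This is a locally Lipschitz function of $(w,\phi)$ that vanishes at the
  origin, so $\psi\in V\cap\Leb^\infty$. On $\{m>\delta_1\}$ we have
  $\delta+\abs w\le2\omega^{-1/2}m$. Hence
  \begin{gather*}
    \psi^2\lesssim\omega^{-1}m^r,\qquad
    \psi^2\lesssim\omega^{-1/2}(\delta+\norm w_\infty)m^{r-1},\\
    \abs{\nabla\psi}^2\lesssim
    \omega^{-1}m^{r-2}\bigl(\abs{\nabla w}^2+\abs{\nabla m}^2\bigr).
  \end{gather*}
  Since $\int m^{r-2}\abs{\nabla m}^2\le X+E$, inequality \eqref{eq:hardy}
  becomes
  \[
    \int\psi^2\abs{\nabla v_2}^2\lesssim\omega^{1/2}Z+\omega X.
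  \]
  Distinguishing the cases $m\ge2\delta_1$ and $m<2\delta_1$, we also see
  that
  \[
    (\delta+\abs w)^2m^{r-2}\lesssim\psi^2+\omega^{(r-2)/2}\delta^r.
  \]
  As $\delta^r\norm{\nabla v_2}_2^2\le Z$, it follows that
  $Y\lesssim\omega^{2\nu}Z+\omega X$. For small $\omega_0$, this and
  \eqref{eq:XE} give $Y\lesssim\omega^{2\nu}Z$. By \eqref{eq:E},
  \[
    \int\abs F\abs{\nabla\phi}\lesssim(YE)^{1/2}\lesssim\omega^\nu Z,
  \]
  which is the assertion.
\end{proof}

\section{Frozen coefficients and the linear problem}

Let $A(t,x)$ be elliptic and extend it to $t\in\R$ by its values at $t=0$ and
$t=1$. We write $\mathcal A(t):V\to V'$ for the form operator and $L_t$ for
its realisation in $\Leb^2(\Omega)$. For a parameter $\kappa\ge1$, set
\begin{gather*}
  P_\tau(t)=(\kappa+L_t)e^{-\tau(\kappa+L_t)},\\
  Sg(t)=(\kappa+L_t)\int_0^\infty e^{-\tau(\kappa+L_t)}g(t-\tau)\dd\tau.
\end{gather*}
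By \eqref{eq:analytic},
\begin{equation}\label{eq:P}
  \norm{P_\tau(t)}_{p\to p}+\tau\norm{L_tP_\tau(t)}_{p\to p}
  \lesssim\tau^{-1}e^{-\kappa\tau/2},\qquad1<p<\infty,
\end{equation}
and the same holds for the adjoints. The operator $S$ is usually treated as a
pseudodifferential operator \cite{HM,PS}. We need a bound that is uniform in
$\kappa$ and $\Omega$, so we include a proof.

\begin{proposition}[The frozen operator]\label{prop:frozen}
  Let $\alpha>0$ and $1<p,q<\infty$. Suppose that
  $\norm{A(t)-A(s)}_\infty\le M(\kappa\abs{t-s})^\alpha$ for all $s,t$. Then
  \[
    \norm{Sg}_{\Leb^q(\R;\Leb^p)}\lesssim\norm g_{\Leb^q(\R;\Leb^p)},
    \qquad g\in\Leb^2(\R;\Leb^2)\cap\Leb^q(\R;\Leb^p).
  \]
\end{proposition}

\begin{proof}
  By parabolic rescaling we may take $\kappa=1$. Put $B_\sigma=1+L_\sigma$,
  and define $S_\sigma$ like $S$, with $L_\sigma$ in place of $L_t$. The
  autonomous operators $S_\sigma$ are bounded on every $\Leb^q(\R;\Leb^p)$,
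  with a constant depending only on $p,q,\lambda,\Lambda$. For $q=p$ this is
  Lamberton's theorem \cite{Lamberton}, and an explicit constant is given in
  \cite[Corollary~1.7]{EGH}. The other values of $q$ follow from
  \eqref{eq:analytic} by Calder\'on--Zygmund extrapolation
  \cite[Theorem~17.2.31]{HNVW}.

  On a sector $\abs{\arg z}\le\pi/2+c$, ellipticity gives
  $\norm{\nabla(z+B_\sigma)^{-1}}_{2\to2}\lesssim\abs z^{-1/2}$, and likewise
  for the adjoint. By the resolvent identity,
  \[
    \norm{z(z+B_\sigma)^{-1}-z(z+B_{\sigma'})^{-1}}_{2\to2}
    \lesssim\abs{\sigma-\sigma'}^\alpha.
  \]
  Plancherel's theorem gives the same bound for $S_\sigma-S_{\sigma'}$ on
  $\Leb^2(\R;\Leb^2)$. The Cauchy integral for the semigroup gives it for
  $\tau(P_\tau(\sigma)-P_\tau(\sigma'))$ on $\Leb^2$. Interpolating with the
  uniform bounds, we find $\eps>0$ such that
  \begin{equation}\label{eq:frozen-difference}
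    \begin{aligned}
      \norm{S_\sigma-S_{\sigma'}}_{\Leb^q(\Leb^p)\to\Leb^q(\Leb^p)}
      &\lesssim\abs{\sigma-\sigma'}^\eps,\\
      \norm{P_\tau(\sigma)-P_\tau(\sigma')}_{p\to p}
      &\lesssim\abs{\sigma-\sigma'}^\eps\tau^{-1}e^{-\eps\tau}.
    \end{aligned}
  \end{equation}

  For $n\ge0$ let $\sigma_n(t)=2^{-n}\lfloor2^nt\rfloor$ and
  $S^{(n)}g(t)=(S_{\sigma_n(t)}g)(t)$, and put $S^{(-1)}=0$. On a dyadic
  interval $I$ of length $2^{-n}$, both $\sigma_n$ and $\sigma_{n-1}$ are
  constant. There we split $g=g1_{3I}+g1_{\R\setminus3I}$. We use the first
  bound in \eqref{eq:frozen-difference} for the first part and the second
  bound for the other; for $n=0$ we use the uniform bounds. Summation over
  $I$ and Young's convolution inequality give
  \[
    \norm{S^{(n)}-S^{(n-1)}}
    \lesssim2^{-n\eps}
    \Bigl(1+\int_{2^{-n}}^\infty e^{-\eps\tau}\frac{\dd\tau}\tau\Bigr)
    \lesssim(n+1)2^{-n\eps}.
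  \]
  Thus the $S^{(n)}$ are uniformly bounded. For
  $g\in\Con_c^\infty(\R\times\Omega)$, the function
  \[
    S_\sigma g(t)=g(t)-\int_0^\infty e^{-\tau B_\sigma}g'(t-\tau)\dd\tau
  \]
  is continuous in $\sigma$ with values in $\Leb^2$. Hence
  $S^{(n)}g(t)\to Sg(t)$, and Fatou's lemma proves the estimate. The general
  case follows by density and the closedness of $L_t$.
\end{proof}

Let $u$ solve \eqref{eq:linear} with $f\in\Leb^2(Q)$, and put
\[
  R_\tau(t)=P_\tau(t)\bigl(\mathcal A(t)-\mathcal A(t-\tau)\bigr)u(t-\tau).
\]
Thus, for $\chi\in\Leb^2(\Omega)$ and $\phi=P_\tau(t)^*\chi$,
\begin{equation}\label{eq:R-dual}
  \int R_\tau(t)\chi
  =\int\bigl(A(t)-A(t-\tau)\bigr)\nabla u(t-\tau)\cdot\nabla\phi.
\end{equation}
For fixed $t$, we write the equation as
\[
  u'(s)+(\kappa+\mathcal A(t))u(s)
  =f(s)+\kappa u(s)+\bigl(\mathcal A(t)-\mathcal A(s)\bigr)u(s)
\]
and evaluate Duhamel's formula in $V'$ at $s=t$. Suppose that
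Proposition~\ref{prop:frozen} applies and that
$\int_0^1\norm{R_\tau}_{\Leb^2(Q)}\dd\tau<\infty$. Since $\mathcal A(t)$ is
closed in $V'$, we obtain
\begin{equation}\label{eq:representation}
  (\kappa+L_t)u(t)=S(f+\kappa u)(t)+\int_0^1R_\tau(t)\dd\tau
  \qquad\text{for a.e. }t\in(0,1).
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:linear}]
  Take $\kappa=1$. For $0\le s<t\le1$ set
  \[
    \mathcal K(t,s)
    =P_{t-s}(t)\bigl(\mathcal A(t)-\mathcal A(s)\bigr)(1+L_s)^{-1}.
  \]
  We dualise as in \eqref{eq:R-dual} and use \eqref{eq:bilinear} with
  $L_1=L_s$, $L_0=L_t^*$, and $\tau=t-s$. Together with \eqref{eq:P}, this
  gives
  \begin{equation}\label{eq:kernel}
    \norm{\mathcal K(t,s)}_{r\to r}\lesssim(t-s)^{\beta-\beta_r-1},
    \qquad1<r<\infty.
  \end{equation}
  We claim that, for some $\eps>0$,
  \begin{equation}\label{eq:weakly-singular}
    \norm{\mathcal K(t,s)}_{2\to2}+\norm{\mathcal K(t,s)}_{p\to p}
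    \le C(t-s)^{\eps-1}.
  \end{equation}
  If $\beta>\beta_p$, this follows from \eqref{eq:kernel} on any open set.

  Suppose that $p>2$, $\beta=1/p'$, and $\Omega$ is a bounded Lipschitz
  domain. By Meyers' estimate \cite{Meyers,Groger}, there are $p_0\in(2,p)$
  and $C$, depending on $\Omega$ but not on $s$, such that
  $\norm{\nabla y}_{p_0}\le C\norm{L_sy}_{p_0}$ for $y\in D(L_s)$. H\"older's
  inequality and \eqref{eq:small-exponent} give
  \[
    \norm{\mathcal K(t,s)}_{p_0\to p_0}\le C(t-s)^{\beta-3/2}.
  \]
  This exponent is strictly better than the one in \eqref{eq:kernel}, because
  $\beta_{p_0}>1/2$. For $r\ge2$, the number $\beta_r$ is affine in $1/r$.
  Riesz--Thorin interpolation with \eqref{eq:kernel} at some $r>p$ therefore
  gives a strict improvement at $p$, and \eqref{eq:weakly-singular} follows.

  Let $\mathcal K$ be the Volterra operator with this kernel. By
  \eqref{eq:weakly-singular}, the norm of $\mathcal K^n$ is at most
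  $C^n/\Gamma(1+n\eps)$ on both $\Leb^2(Q)$ and $\Leb^q(0,1;\Leb^p)$. Let $f$
  belong to both spaces. Since $\beta>1/2$, the theorem of Ouhabaz and Spina
  shows that $h(t)=(1+L_t)u(t)$ belongs to $\Leb^2(Q)$. Now
  \eqref{eq:representation} reads $h=S(f+u)+\mathcal Kh$, whence
  \[
    h=\sum_{n=0}^\infty\mathcal K^nS(f+u).
  \]
  The propagator of a real elliptic coefficient is contractive on $\Leb^p$,
  so $\norm{u(t)}_p\le\int_0^t\norm{f(s)}_p\dd s$.
  Proposition~\ref{prop:frozen} now bounds $h$, and hence
  $\partial_tu=f+u-h$, in $\Leb^q(0,1;\Leb^p)$.
\end{proof}

\begin{remark}[One space dimension]\label{rem:interval}
  On a bounded interval, $\norm{y'}_\infty\le C\norm{L_sy}_1$. For $p>2$ we
  can thus take $p_0=p$ above, and $\beta>1/2$ suffices for all $p$ and $q$.
  The first example in Section~\ref{sec:examples} shows that this is sharp.
\end{remark}

\section{Quasilinear equations with bounded forcing}

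In this section and the next, $\Omega,p,\beta$, and $A$ are as in
Theorem~\ref{thm:quasi}(i). A \emph{solution} means a variational solution of
\eqref{eq:quasi}, extended by zero to $(-\infty,1]\times\R^d$. We write
$T_\kappa(z)=\max\{-\kappa,\min\{z,\kappa\}\}$. The first lemma is a version
of Artola's uniqueness argument \cite{Artola}.

\begin{lemma}[Comparison]\label{lem:comparison}
  Let $u,v$ be solutions with forcing terms
  $f,g\in\Leb^1(Q)\cap\Leb^2(0,1;V')$. Let $\Gamma$ be nondecreasing and
  Lipschitz, with $\Gamma(0)=0$ and $\Gamma'$ compactly supported. Then
  \[
    \int_Q(g-f)\,\Gamma\bigl(n(u-v)\bigr)\le\frac Cn\norm{\nabla u}_2^2,
    \qquad n\ge1,
  \]
  where $C$ depends only on $\Gamma,M,\lambda$. If $f=g$, then $u=v$.
\end{lemma}

\begin{proof}
  With $w=u-v$, we have
  \begin{align*}
    \bigl(A(t,x,u)\nabla u-A(t,x,v)\nabla v\bigr)\cdot\nabla w
    &\ge\lambda\abs{\nabla w}^2-M\abs w\abs{\nabla u}\abs{\nabla w}\\
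    &\ge-\frac{M^2}{4\lambda}w^2\abs{\nabla u}^2.
  \end{align*}
  Also $n\Gamma'(nw)w^2\le C/n$. Testing the difference of the equations with
  $\Gamma(nw)$ therefore gives
  \[
    \int_\Omega\int_0^{w(t,x)}\Gamma(nz)\dd z\dd x
    +\int_0^t\!\int_\Omega(g-f)\Gamma(nw)\le\frac Cn\norm{\nabla u}_2^2.
  \]
  The first term is nonnegative, which proves the estimate. For $\Gamma=T_1$
  it tends to $\norm{w(t)}_1$ as $n\to\infty$, which proves uniqueness.
\end{proof}

Fix smooth domains $\Omega_n\uparrow\Omega$ with uniform Lipschitz character
\cite[Theorem~1.12]{Verchota}. We use the De Giorgi--Nash estimates in the
following form \cite[Chapter~III, \S\S7, 10]{LSU}. There is $\theta\in(0,1)$
such that, for $1+d/2<\sigma\le\infty$, every solution $v$ with forcing $g$
on $\Omega$ or on some $\Omega_n$ satisfies
\begin{equation}\label{eq:DGN}
  \norm v_\infty\le C_\sigma\norm g_\sigma,\qquad
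  \osc_{Q_{\rho/4}}v\le\theta\osc_{Q_\rho}v
  +C_\sigma\rho^{2-(d+2)/\sigma}\norm g_\sigma.
\end{equation}
Here $Q_\rho=(t-\rho^2,t]\times B(x,\rho)$, with $t\le1$, $x\in\R^d$, and
$\rho\le1$. The constants depend on $\Omega,\lambda,\Lambda$ but not on $n$.
The number $\theta$ comes from the homogeneous equation and is independent of
$\sigma$. We fix $\alpha\in(0,1/2]$ with $16^\alpha\theta<1$.

\begin{lemma}[Continuity at the natural scale]\label{lem:holder}
  Let $v$ be a solution on $\Omega$ or $\Omega_n$ with forcing $g$. Suppose
  that $\abs g\le\kappa$, where $\kappa\ge1$, and that
  $\min\{\norm v_\infty,\norm g_{1+d/2}\}\le K_0$. Then
  \[
    \abs{v(t,x)-v(s,y)}
    \le K\kappa^\alpha\bigl(\abs{t-s}+\abs{x-y}^2\bigr)^\alpha,
    \qquad\norm{\nabla v}_2^2\le K(1+\norm g_1),
  \]
  where $K\ge1$ depends only on $K_0,\Omega,\lambda,\Lambda$.
\end{lemma}

\begin{proof}
  Suppose first that $\norm v_\infty\le K_0$. Iterating \eqref{eq:DGN} with
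  $\sigma=\infty$ from the radius $\kappa^{-1/2}$ gives
  $\osc_{Q_\rho}v\le C(1+K_0)(\kappa\rho^2)^\alpha$. For larger radii this is
  trivial. Moreover, $\lambda\norm{\nabla v}_2^2\le K_0\norm g_1$.

  If $\norm g_{1+d/2}\le K_0$, choose $\sigma$ with $2-(d+2)/\sigma=2\alpha$.
  Then $\norm g_\sigma\le K_0^{1-\alpha}\kappa^\alpha$. Iterating from the
  radius $1$ gives $\osc_{Q_\rho}v\le C\rho^{2\alpha}\norm g_\sigma$ for all
  $\rho>0$. Finally, $\Leb^\infty(0,1;\Leb^2)\cap\Leb^2(0,1;V)$ embeds into
  $\Leb^{1+2/d}(Q)$, the dual of $\Leb^{1+d/2}(Q)$. The energy inequality
  thus gives $\norm{\nabla v}_2\le CK_0$.
\end{proof}

We now fix $r>\max\{p,2\}$ such that $\vartheta=(1/r'-\beta)_+$ satisfies
\begin{equation}\label{eq:r-choice}
  \vartheta<\alpha\nu,\qquad r\vartheta<r-p,
\end{equation}
with $\nu$ as in Proposition~\ref{prop:nonlinear}. This is where
\eqref{eq:condition} is used. If $p\le2$, then $\vartheta=0$ for $r$ close to
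$2$. If $p>2$, then $\vartheta\le(r-p)/(rp)$ and
$\nu\ge\frac14\min\{1,p-2\}$, so any $r$ close to $p$ will do.

\begin{proposition}[Time derivative for bounded forcing]\label{prop:bounded}
  Every solution $v$ with forcing $g\in\Leb^\infty(Q)$ satisfies
  $\partial_tv\in\Leb^r(Q)$. There is $\eta\in(0,1]$, independent of $v$ and
  $g$, with the following property. If $\kappa\ge1$ and
  \begin{equation}\label{eq:small-holder}
    \abs{v(t,x)-v(s,y)}
    \le\eta\kappa^\alpha\bigl(\abs{t-s}+\abs{x-y}^2\bigr)^\alpha
  \end{equation}
  on $(-\infty,1]\times\R^d$, then
  \begin{equation}\label{eq:key}
    \norm{\partial_tv}_r\lesssim\norm g_r
    +\kappa\sup_{0<\tau\le1/\kappa}\norm{D_\tau v}_r
    +\kappa^\vartheta\norm{\nabla v}_2^{2/r}.
  \end{equation}
\end{proposition}

\begin{proof}
  We first prove \eqref{eq:key} assuming $\partial_tv\in\Leb^r(Q)$. This part
  works on any bounded open set, with the same constants. Regard $v$ as a
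  solution of \eqref{eq:linear} with $A(t)=A(t,\cdot,v(t,\cdot))$. By
  \eqref{eq:lipschitz} and \eqref{eq:small-holder}, we have
  $\norm{A(t)-A(s)}_\infty\le2M(\kappa\abs{t-s})^\alpha$, so
  Proposition~\ref{prop:frozen} applies. Put
  $h(t)=L_tv(t)=g(t)-\partial_tv(t)$.

  Let $\eta\le\omega_0$ and $0<\tau<t\le1$. We estimate \eqref{eq:R-dual} by
  Proposition~\ref{prop:nonlinear}, with $v_1=v(t)$, $v_2=v(t-\tau)$,
  $L_0=L_t^*$, and
  \[
    \delta=\tau^\beta,\qquad\rho^2=\frac\tau{1+\kappa\tau},\qquad
    \omega=\eta(\kappa\rho^2)^\alpha.
  \]
  By \eqref{eq:P},
  \[
    \norm{R_\tau(t)}_r\lesssim
    \eta^\nu(\kappa\tau)^{\alpha\nu}\tau^{-1}e^{-\kappa\tau/2}N(t,\tau).
  \]
  We have $\norm{D_\tau v}_\infty\le1+\kappa\tau$,
  $\norm{D_\tau v}_r\le\tau\norm{\partial_tv}_r$, and
  $\delta\rho^{-2/r'}\le(1+\kappa\tau)\tau^{-\vartheta}$. Therefore
  \[
    \norm{N(\cdot,\tau)}_{\Leb^r(\tau,1)}\lesssim(1+\kappa\tau)
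    \bigl(\norm g_r+\norm{\partial_tv}_r
    +\tau^{-\vartheta}\norm{\nabla v}_2^{2/r}\bigr).
  \]
  Since $\vartheta<\alpha\nu$, we can integrate in $\tau$ and get
  \begin{equation}\label{eq:remainder}
    \int_0^1\norm{R_\tau}_r\dd\tau\lesssim\eta^\nu
    \bigl(\norm g_r+\norm{\partial_tv}_r
    +\kappa^\vartheta\norm{\nabla v}_2^{2/r}\bigr).
  \end{equation}
  In particular, \eqref{eq:representation} is valid. Inserting
  $v(t-\tau)=v(t)-D_\tau v(t)$ into the definition of $Sv$, we rewrite it as
  \[
    h=Sg+\int_0^1R_\tau\dd\tau-\kappa\int_0^\infty P_\tau D_\tau v\dd\tau.
  \]
  Let $D$ be the supremum in \eqref{eq:key}. Then $\norm{D_\tau v}_r$ is
  bounded both by $(1+\kappa\tau)D$ and by $\tau\norm{\partial_tv}_r$. Taking
  the geometric mean and using \eqref{eq:P}, we bound the last term in
  $\Leb^r(Q)$ by $C(\kappa D\norm{\partial_tv}_r)^{1/2}$. Since
  $\partial_tv=g-h$, we arrive at
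  \[
    \norm{\partial_tv}_r\lesssim\norm g_r+\eta^\nu\norm{\partial_tv}_r
    +(\kappa D\norm{\partial_tv}_r)^{1/2}
    +\kappa^\vartheta\norm{\nabla v}_2^{2/r}.
  \]
  For small $\eta$, absorption proves \eqref{eq:key}.

  It remains to show that $\partial_tv\in\Leb^r(Q)$. Extend $A$ by
  $\lambda\Id$ for $x\notin\Omega$ and mollify it in all variables. This
  gives smooth coefficients $A_n$ with the same constants. Choose
  $g_n\in\Con_c^\infty((0,1)\times\Omega_n)$ with
  $\norm{g_n}_\infty\le\norm g_\infty$ and $g_n\to g$ almost everywhere. The
  corresponding solutions $v_n$ on $\Omega_n$ are classical, with bounded
  time derivatives \cite[Chapter~V, Theorem~6.1]{LSU}. By
  Lemma~\ref{lem:holder}, they are uniformly H\"older continuous and bounded
  in $\Leb^2(0,1;V)$. They thus satisfy \eqref{eq:small-holder} with one
  large $\kappa$ independent of $n$, and \eqref{eq:key} bounds
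  $\partial_tv_n$ in $\Leb^r(Q)$.

  A subsequence converges uniformly, and weakly in $\Leb^2(0,1;V)$, to some
  $\tilde v$. By \eqref{eq:lipschitz}, $A_n(t,x,v_n)\to A(t,x,\tilde v)$
  almost everywhere. Hence $\tilde v$ is a solution with forcing $g$, and
  $\partial_t\tilde v\in\Leb^r(Q)$. Lemma~\ref{lem:comparison} gives
  $\tilde v=v$.
\end{proof}

\section{The obstacle problem and general forcing}

The next lemma is a quasilinear parabolic analogue of the decomposition in
\cite{OSS}. Inequalities of the type \eqref{eq:convex} go back to Brezis and
Strauss \cite{BS}.

\begin{lemma}[Truncation of the forcing]\label{lem:obstacle}
  Let $u$ be a solution with forcing $f\in\Leb^1(Q)\cap\Leb^2(0,1;V')$, and
  let $\kappa\ge1$. There is a solution $v$, with forcing $g$, such that
  \[
    \abs g\le\kappa,\qquad\abs g=\kappa\ \text{ a.e. on }\{u\ne v\},
    \qquad\norm v_\infty\le\norm u_\infty.
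  \]
  Moreover, for every convex $j:\R\to[0,\infty)$ with $j(0)=0$,
  \begin{equation}\label{eq:convex}
    \int_Qj(g)\le\int_Qj(f).
  \end{equation}
\end{lemma}

\begin{proof}
  Given $z\in\Leb^2(Q)$, solve \eqref{eq:linear} with coefficient $A(t,x,z)$
  and forcing $T_\kappa(n(u-z))$. This defines a continuous map of
  $\Leb^2(Q)$ into itself, with relatively compact range by the Aubin--Lions
  lemma. Schauder's theorem gives a solution $v_n$ with forcing
  \[
    g_n=T_\kappa\bigl(n(u-v_n)\bigr).
  \]
  If $u$ is bounded, testing with $(\pm v_n-\norm u_\infty)_+$ shows that
  $\norm{v_n}_\infty\le\norm u_\infty$.

  By Lemma~\ref{lem:holder}, we may assume that $v_n\to v$ uniformly and
  weakly in $\Leb^2(0,1;V)$, and that $g_n\to g$ weakly$^*$ in
  $\Leb^\infty(Q)$. Then $v$ is the solution with forcing $g$. On
  $\{u\ne v\}$ we have $g_n\to\kappa\sgn(u-v)$ pointwise, so $\abs g=\kappa$
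  there.

  Suppose first that $j'$ is Lipschitz. Convexity and
  Lemma~\ref{lem:comparison}, with $\Gamma=j'\circ T_\kappa$, give
  \[
    \int_Qj(g_n)\le\int_Qj(f)+\int_Q(g_n-f)j'(g_n)
    \le\int_Qj(f)+\frac Cn\norm{\nabla u}_2^2.
  \]
  Weak lower semicontinuity yields \eqref{eq:convex}. A general $j$ is the
  increasing limit of its Moreau envelopes, which have Lipschitz derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}\textup{(i)}]
  Let $\min\{\norm u_\infty,\norm f_{1+d/2}\}\le K_0$. In this proof the
  constants may also depend on $K_0$ and $\Omega$. Assume first that $f$ is
  bounded, so that $\partial_tu\in\Leb^p(Q)$ by
  Proposition~\ref{prop:bounded}. The maximal function
  \[
    U(t,x)=\sup_{\tau>0}\frac1\tau\int_{t-\tau}^t\abs{\partial_su(s,x)}\dd s
  \]
  satisfies $\norm U_p\lesssim\norm{\partial_tu}_p$.

  For $\kappa\ge1$, take $v$ and $g$ from Lemma~\ref{lem:obstacle}. By
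  \eqref{eq:convex}, $\norm g_\sigma\le\norm f_\sigma$ for all
  $1\le\sigma<\infty$. We also apply \eqref{eq:convex} to the function that
  equals $\abs z^r$ on $[-\kappa,\kappa]$ and is continued by its tangents.
  This gives
  \begin{equation}\label{eq:bad-set}
    \kappa^r\abs{\{u\ne v\}}\le\norm g_r^r\le rG(\kappa),\qquad
    G(\kappa)=\int_Q\min\{\abs f^r,\kappa^{r-1}\abs f\}.
  \end{equation}
  Lemma~\ref{lem:holder} applies to $v$ with the same $K_0$. Hence
  \eqref{eq:small-holder} holds with $(K/\eta)^{1/\alpha}\kappa$ in place of
  $\kappa$, and \eqref{eq:key} gives
  \[
    \norm{\partial_tv}_r^r\lesssim G(\kappa)
    +\kappa^r\sup_{0<\tau\le1/\kappa}\norm{D_\tau v}_r^r
    +\kappa^{r\vartheta}(1+\norm f_p^p).
  \]
  Let $\tau\le1/\kappa$. Then $\abs{D_\tau v}\le K$ everywhere. If $u=v$ at
  both $(t,x)$ and $(t-\tau,x)$, then also
  $\kappa\abs{D_\tau v(t,x)}\le U(t,x)$. Consequently,
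  \[
    \kappa^r\norm{D_\tau v}_r^r
    \lesssim\kappa^r\abs{\{u\ne v\}}+\int_Q\min\{\kappa,U\}^r.
  \]
  For almost every $x$, both $u$ and $v$ are absolutely continuous in time.
  Thus $\partial_tu=\partial_tv$ almost everywhere on $\{u=v\}$. For $b\ge1$,
  Chebyshev's inequality and \eqref{eq:bad-set} now yield
  \begin{align*}
    \abs{\{\abs{\partial_tu}>b\kappa\}}
    &\le\abs{\{u\ne v\}}+(b\kappa)^{-r}\norm{\partial_tv}_r^r\\
    &\lesssim\kappa^{-r}\Bigl(G(\kappa)+b^{-r}\int_Q\min\{\kappa,U\}^r
      +\kappa^{r\vartheta}(1+\norm f_p^p)\Bigr).
  \end{align*}
  Multiply by $\kappa^{p-1}$ and integrate over $\kappa\ge1$. Since $1<p<r$,
  Fubini's theorem bounds the first two contributions by $C\norm f_p^p$ and
  $Cb^{-r}\norm U_p^p$. The third integral converges by \eqref{eq:r-choice}.
  We obtain
  \[
    b^{-p}\norm{\partial_tu}_p^p-\abs Q
    \le C(1+\norm f_p^p)+Cb^{-r}\norm{\partial_tu}_p^p,
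  \]
  with $C$ independent of $b$. As $r>p$, a large $b$ gives
  $\norm{\partial_tu}_p\le C(1+\norm f_p)$.

  For general $f$, apply this estimate to the solutions $v=v_\kappa$ of
  Lemma~\ref{lem:obstacle}. Their forcing terms are bounded, have $\Leb^p$
  norm at most $\norm f_p$, and the same $K_0$ is admissible. Hence the
  $v_\kappa$ are bounded in $W^{1,p}(0,1;\Leb^p(\Omega))$. They converge to
  $u$ in measure, because
  $\abs{\{u\ne v_\kappa\}}\le\kappa^{-p}\norm f_p^p$. The bound therefore
  passes to $\partial_tu$, and the equation gives the bound for the elliptic
  term.
\end{proof}

\section{Counterexamples}\label{sec:examples}

All examples come from one algebraic construction. For $\xi\ne0$, the
symmetric matrix
\[
  \Sigma(\xi,F)=\frac{F\otimes\xi+\xi\otimes F}{\abs\xi^2}
  -\frac{(F\cdot\xi)\,\xi\otimes\xi}{\abs\xi^4}
\]
satisfies $\Sigma(\xi,F)\xi=F$. Let $A_0(x)$ be symmetric and elliptic, and
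let $u_0$ solve \eqref{eq:linear} with coefficient $A_0$ and forcing $f$.
Suppose that $\nabla u_0(t,x)=\xi_0(x)\ne0$ on an open set
$J\times O\subset Q$. For a function $W$ that vanishes outside this set, put
\begin{equation}\label{eq:construction}
  u=u_0+\partial_1W,\qquad
  A=A_0+\Sigma\bigl(\xi_0+\nabla\partial_1W,\
  \partial_tW\,e_1-A_0\nabla\partial_1W\bigr),
\end{equation}
with $A=A_0$ for $x\notin O$. Then
$A\nabla u=A_0\nabla u_0+\partial_tW\,e_1$, and hence
\[
  \partial_tu-\Div(A\nabla u)=f.
\]
The map $\Sigma$ is smooth, linear in $F$, and unchanged when both arguments
are divided by $\abs{\xi_0}$. Therefore
\begin{equation}\label{eq:coefficient}
  \norm{A-A_0}_{\Con^{0,\beta}([0,1];\Leb^\infty(\Omega))}
  \le C\Bigl\|\frac{(\partial_tW,\nabla\partial_1W)}{\abs{\xi_0}}
  \Bigr\|_{\Con^{0,\beta}([0,1];\Leb^\infty(O))}
\end{equation}
whenever the norm on the right is small. The same holds for the supremum
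norms, and $A$ is then elliptic. In each case below, $u$ has compact spatial
support and $\partial_tW,\nabla\partial_1W\in\Leb^2(Q)$. Thus $u$ is the
variational solution for either choice of $V$.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:linear}]
  We first consider $\beta\le1/2$, using a variant of the lacunary
  construction in \cite{Niebel}. This part is valid for all $d\ge1$. Take
  $A_0=\Id$ and $u_0\in\Con_c^\infty(Q)$ with $u_0=x_1$ on a cylinder
  $J\times O$. Let $\chi\in\Con_c^\infty(J\times O)$ equal one on a smaller
  cylinder, and set
  \[
    W=\eps\chi\sum_{j\ge1}8^{-j}\cos\theta_j,\qquad\theta_j=2^jx_1+4^jt.
  \]
  The $j$-th terms of $\partial_tW$ and $\nabla\partial_1W$ are
  $O(\eps2^{-j})$, and their time derivatives are $O(\eps2^j)$. Since
  $\sum_j\min\{2^{-j},2^j\tau\}\le C\tau^{1/2}$, estimate
  \eqref{eq:coefficient} shows that $A$ is elliptic and $1/2$-H\"older
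  continuous for small $\eps$. On the smaller cylinder,
  $\partial_tu=-\eps\sum_j\cos\theta_j$ as a distribution. For a test
  function $\psi$ supported there,
  \[
    \langle\partial_tu,\psi\cos\theta_j\rangle
    \longrightarrow-\frac\eps2\int\psi\qquad(j\to\infty).
  \]
  By the Riemann--Lebesgue lemma, $\partial_tu$ is not locally integrable.

  Now let $d\ge2$ and $\beta<1-1/p$. Choose $\gamma\in(0,1)$ with
  \begin{equation}\label{eq:gamma}
    \gamma+2\beta-2+\frac2p<0.
  \end{equation}
  We may assume $0\in\Omega$ and write $x=(y,x')\in\R^2\times\R^{d-2}$; for
  $d=2$ the variable $x'$ is absent. Let $A_0$ act as the identity in $x'$
  and as
  \[
    \hat y\otimes\hat y+\gamma^2(\Id_2-\hat y\otimes\hat y),
    \qquad\hat y=y/\abs y,
  \]
  in $y$. A calculation in polar coordinates shows that
  $\phi(y)=\abs y^{\gamma-1}y_1$ is a weak solution of
  $\Div(A_0\nabla\phi)=0$ in $\Sob^1_{\mathrm{loc}}$, and that
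  $\abs{\nabla\phi}\ge\gamma\abs y^{\gamma-1}$. This is Meyers' example
  \cite{Meyers}.

  Put $u_0=\zeta_1(t,x')\zeta_2(y)\phi(y)$, where the smooth cutoffs give
  $u_0$ compact support in $Q$. We arrange that $\zeta_1=1$ on a cylinder
  $J\times O'$ and $\zeta_2=1$ for $\abs y<2\ell_0$. Then $f$ belongs to
  $\Con_c(Q)$. Let $O=\{0<\abs y<2\ell_0\}\times O'$ and
  $\ell_j=2^{-j}\ell_0$. Choose a nonzero
  $b\in\Con_c^\infty(\{1<\abs y<2\})$ and a function
  $\chi\in\Con_c^\infty(J\times O')$ that equals one on a smaller cylinder.
  Define
  \[
    W=\eps\chi(t,x')\sum_{j\ge0}
    \ell_j^{1+\gamma+2\beta}\sin(t/\ell_j^2)\,b(y/\ell_j).
  \]
  The summands live on disjoint annuli. On the $j$-th annulus, the quotient
  in \eqref{eq:coefficient} is $O(\eps\ell_j^{2\beta})$ and its time
  derivative is $O(\eps\ell_j^{2\beta-2})$. Since
  $\min\{\ell^{2\beta},\ell^{2\beta-2}\tau\}\le\tau^\beta$, the coefficient
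  $A$ is elliptic and $\beta$-H\"older continuous for small $\eps$. Where
  $\chi=1$, we have on that annulus
  \[
    \partial_tu
    =\eps\ell_j^{\gamma+2\beta-2}\cos(t/\ell_j^2)\,(\partial_1b)(y/\ell_j).
  \]
  Hence the norm of $\partial_tu$ in $\Leb^q(0,1;\Leb^p(\Omega))$ is at least
  $c\eps\ell_j^{\gamma+2\beta-2+2/p}$ for all large $j$. It is infinite by
  \eqref{eq:gamma}.
\end{proof}

For the quasilinear example we make the solution increase in time. Dependence
of the coefficient on $t$ can then be rewritten as dependence on $u$. Let
$B_\rho$ denote the ball of radius $\rho$ about the origin.

\begin{lemma}[A quasilinear building block]\label{lem:block}
  Let $p>1$. There is a smooth vector field $F$ on $[0,1]\times B_1$ with the
  following property. For every $N\ge2$ there are a smooth function $u$ and a
  smooth symmetric matrix field $\hat A(x,z)$ such that
  \begin{gather*}
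    \partial_tu-\Div(\hat A(x,u)\nabla u)=\Div F,\\
    \norm{\hat A-\Id}_\infty\le N^{-1},\qquad\norm{\partial_tu}_p\ge N.
  \end{gather*}
  Both $u$ and $F$ vanish near $t=0$ and near $\partial B_1$, and
  $\hat A-\Id$ has compact support in $B_1\times\R$.
\end{lemma}

\begin{proof}
  Let $\zeta_1(t)$ be smooth and nondecreasing, zero near $0$, and one on
  $J=(1/2,1)$. Let $\zeta_2\in\Con_c^\infty(B_1)$ equal one on $O=B_{1/2}$.
  Take $A_0=\Id$ and
  \[
    W_0=\tfrac12\zeta_1\zeta_2(1+t+x_1)^2,\qquad u_0=\partial_1W_0,\qquad
    F=\partial_tW_0\,e_1-\nabla u_0.
  \]
  Then $\partial_tu_0-\Delta u_0=\Div F$. Moreover, $\partial_tu_0\ge0$ for
  $x\in O$, and $u_0=1+t+x_1$ on $J\times O$.

  Choose a smooth $1$-periodic function $b$ such that $b''+\frac12$ is a
  narrow nonnegative bump of mass $\frac12$ in each period. Since $p>1$, we
  can make $\int_0^1\abs{b''}^p$ as large as we wish. Fix a nonzero
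  $\chi\in\Con_c^\infty(J\times O)$ with $0\le\chi\le1$, and use
  \eqref{eq:construction} with
  \[
    W=\ell^3\chi\,b\bigl(x_1/\ell+t/\ell^2\bigr).
  \]
  For fixed $b$ and $\ell\to0$, we have $A=\Id+O(\ell)$ and
  \[
    \partial_tu=1+\chi\,b''\bigl(x_1/\ell+t/\ell^2\bigr)+O(\ell)\ge\frac14
    \qquad\text{on }J\times O.
  \]
  The $p$-th power of the $\Leb^p$ norm of the oscillating term tends to
  $\norm\chi_p^p\int_0^1\abs{b''}^p$. Choosing first $b$ and then $\ell$
  gives the two required bounds.

  The map $(t,x)\mapsto(x,u(t,x))$ is a diffeomorphism of $J\times O$ onto an
  open set. Define $\hat A(x,u(t,x))=A(t,x)$ on this set and $\hat A=\Id$
  elsewhere. By monotonicity of $u$ in time for $x\in O$, no point outside
  $J\times O$ is mapped into this set. Hence $\hat A(x,u(t,x))=A(t,x)$
  everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quasi}\textup{(ii)}]
  The equation in Lemma~\ref{lem:block} is preserved when $(u,F,\hat A(x,z))$
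  is replaced by $(cu,cF,\hat A(x,z/c))$. Taking $c$ large, we obtain blocks
  $(u_n,F_n,A_n)$, $n\ge1$, with
  \[
    \norm{\Div F_n}_p^p\le2^{-n}\norm{\partial_tu_n}_p^p,\qquad
    \norm{A_n-\Id}_\infty\le2^{-n},\qquad\norm{\partial_zA_n}_\infty\le1.
  \]
  A \emph{copy} of radius $\rho\le1$ centred at $x_0$ is the triple
  $(u_n,\rho^{-1}F_n,A_n)$, written in the variables
  \[
    \bigl(1+\rho^{-2}(t-1),\ \rho^{-1}(x-x_0)\bigr).
  \]
  It solves the same equation and has zero initial value. Passing to a copy
  multiplies $\norm{\partial_tu_n}_p^p$ and $\norm{\Div F_n}_p^p$ by
  $\rho^{d+2-2p}$. It multiplies $\norm{\nabla u_n}_2^2+\norm{F_n}_2^2$ by
  $\rho^d$.

  Fix a sequence of disjoint cubes in $\Omega$. Since $d+2-2p>0$, for every
  small $\rho_n$ there is an integer $m_n$ with
  \[
    1\le m_n\rho_n^{d+2-2p}\norm{\partial_tu_n}_p^p\le2.
  \]
  Since $p>1$, we have $m_n\rho_n^d\to0$ as $\rho_n\to0$. We choose $\rho_n$
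  so small that $m_n$ disjoint balls of this radius fit into the $n$-th cube
  and
  \[
    m_n\rho_n^d\bigl(\norm{\nabla u_n}_2^2+\norm{F_n}_2^2\bigr)\le2^{-n}.
  \]
  Place a copy of the $n$-th block in each of these balls, and put
  $(u,F,A)=(0,0,\Id)$ elsewhere. The coefficient $A$ is continuous,
  symmetric, elliptic, and $1$-Lipschitz in $z$. Moreover,
  $u\in\Leb^2(0,1;V)$ and $F\in\Leb^2(Q)$, so $u$ is the variational solution
  with forcing $f=\Div F\in\Leb^2(0,1;V')$. Finally,
  $\norm f_p^p\le\sum_n2^{1-n}<\infty$, whereas each cube contributes at
  least one to $\norm{\partial_tu}_p^p$.
\end{proof}

\section{Comparison with hypotheses in the literature}

The constructions also show that two natural weakenings of known hypotheses
are impossible.

\begin{corollary}[Limits of the linear and quasilinear theories]
  Let $\Omega$ be a bounded Lipschitz domain.
  \begin{enumerate}[label=\textup{(\roman*)}]
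    \item If $d\ge2$ and $p>2$, there is a symmetric elliptic coefficient,
      H\"older continuous in time of order greater than $1/2$, that has
      maximal $\Leb^q(\Leb^2)$-regularity for every $q\in(1,\infty)$ and
      maximal $\Leb^q(\Leb^p)$-regularity for none.
    \item If $d\ge1$ and $p>1$, there are a continuous symmetric elliptic
      coefficient $A(x,z)$ and a bounded variational solution of
      \eqref{eq:quasi}, with bounded forcing, such that
      $\partial_tu\notin\Leb^p(Q)$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For (i), apply Theorem~\ref{thm:linear} with $1/2<\beta<1-1/p$. For (ii),
  fix disjoint balls of radii $\rho_n\le1$ in $\Omega$. Take the block of
  Lemma~\ref{lem:block} with $N=2^n\rho_n^{-(d+2)/p}$, rescale its amplitude
  by $c=\rho_n^2$, and place one copy in the $n$-th ball. The resulting
  forcing is bounded, and the $n$-th ball contributes at least $2^n$ to
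  $\norm{\partial_tu}_p$. The energy inequality and \eqref{eq:DGN} show that
  $u$ is a bounded variational solution.
\end{proof}

By (i), the spatial $\mathrm{VMO}$ assumption in \cite{Fackler15} cannot
simply be omitted, and Lamberton's passage from $\Leb^2$ to $\Leb^p$ does not
extend to time-dependent coefficients. By (ii), continuity in the unknown,
which is the hypothesis in the model problem of \cite[Section~12]{ADF}, does
not suffice once the coefficient may also depend on $x$.

\end{document}
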